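\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Qpb{\overline{\mathbb{Q}}_p}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\one{\mathds{1}}
\newcommand\hG{\widehat{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{CORO}{Corollary}
\newtheorem*{conjM}{Conjecture M}
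\newtheorem*{inputS}{Statement (S)}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}
\title[$p$-adic $L$-functions and $p$-stabilizations]{On the dependence of the $p$-adic $L$-functions of Artin motives on the $p$-stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an Artin representation over $\bQ$, unramified at an odd prime $p$. Each $p$-stabilization of $\rho$ has a Selmer group, and Maksoud conjectured that its characteristic ideal is generated by a $p$-adic $L$-function. We study all the stabilizations at once, taking as input the algebraic independence of $p$-adic logarithms recently announced by OpenAI.

For irreducible representations, we show that the Pl\"ucker quadrics generate all homogeneous relations between the characteristic series, even when critical $p$-adic $L$-functions are allowed as coefficients. We also determine exactly which degeneracies of $p$-adic Stark regulators can occur along the cyclotomic tower. When the image of $\rho$ has order prime to $p$, we prove that Maksoud's conjecture for one non-degenerate stabilization implies it for all of them, and that the conjecture reduces to the monomial case. The conjecture itself remains open.
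\end{abstract}
\maketitle

\section{Introduction}

A motive without critical values should have a whole family of $p$-adic $L$-functions, which Perrin-Riou \cite{PR} packages as a linear form on an exterior power of its Dieudonn\'e module. For an Artin motive, the members of this family are indexed by $p$-stabilizations. Their Selmer groups were studied by Greenberg and Vatsal \cite{GV} and by Maksoud \cite{Mak}, who formulated a precise main conjecture and an extra zero conjecture for them.

Until recently, the algebraic side of this theory was limited by $p$-adic transcendence. In December 2026, OpenAI announced proofs of the $p$-adic Schanuel conjecture and of the conjectures of Leopoldt and Gross-Kuz'min (see \cite{OAI,Feng,VPR}). This supersedes the partial results on the Gross-Kuz'min conjecture in \cite{Mak,Mak2}. By \cite[\S3.1]{Mak}, it also settles the non-vanishing of the regulators of a stabilization which is defined over $\Qb$, when the representation is irreducible.

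Three questions on the family as a whole remain. Which relations hold between its members? How badly can the regulators degenerate when the stabilization is transcendental? Does Maksoud's conjecture really depend on the stabilization, as \cite[\S3.10]{Mak} suggests for reducible representations? We answer these questions, the last one when the image has order prime to $p$.

We fall short of the central problem, which is the conjecture itself. It rests on Stark's conjecture, about which we prove nothing, and we obtain no new irreducible case with $d^+>0$. The depth of what follows lies in the transcendence input, and our deductions from it are short.

\subsection{The conjecture}
Let $p$ be an odd prime. We see $\Qb$ inside both $\mathbb{C}$ and $\Qpb$, and we fix an isomorphism $j:\mathbb{C}\simeq\Qpb$ over $\Qb$. Let $\Gamma$ be the Galois group of the cyclotomic $\bZ_p$-extension $\bQ_\infty/\bQ$, let $\gamma$ be a topological generator, let $\kappa:\Gamma\simeq1+p\bZ_p$ be the cyclotomic character, and let $\hG$ be the set of characters of finite order. Coefficient fields are enlarged whenever necessary, so we put $\Lambda=\overline{\bZ}_p\otimes_{\bZ_p}\bZ_p[[\Gamma]]$. A non-zero element of $\Lambda[1/p]$ has finitely many zeros in $\hG$.

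By a \emph{representation} we always mean an Artin representation $\rho$ of $G_\bQ$ on a $\Qb$-vector space $W$ which is unramified at $p$ and has no non-zero invariant vector. Let $H$ be the field that it cuts out, let $G=\Gal(H/\bQ)$, and let $\sigma\in G$ be the arithmetic Frobenius at $p$. Put $W_p=\Qpb\otimes W$, and write $d=d^++d^-$ for its dimension, where $d^+$ is the dimension of the invariants of complex conjugation. A \emph{stabilization} $\rho^+$ is a $\sigma$-stable subspace $W_p^+\subseteq W_p$ of dimension $d^+$. It is \emph{motivic} if it is defined over $\Qb$.

For $\eta\in\hG$, the space
\[
\mathrm{H}_{\rho,\eta}=\Hom_{G_\bQ}\bigl(W\otimes\eta,\ \Qb\otimes_\bZ\overline{\bZ}^\times\bigr)
\]
has dimension $d^+$. We fix a basis $\psi_{\eta,1},\dots,\psi_{\eta,d^+}$. The $p$-adic Stark regulator is the linear form on $\bigwedge^{d^+}W_p$ given by
\[
R_{\rho,\eta}(w_1\wedge\dots\wedge w_{d^+})=\det\bigl(\log_p\psi_{\eta,k}(w_i)\bigr)_{i,k},
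\]
where $\log_p$ is the linear extension of Iwasawa's logarithm. We put
\[
W_\eta^\circ=\bigcap_k\ker(\log_p\circ\,\psi_{\eta,k})\subseteq W_p,\qquad c_{\rho^+}(\eta)=\dim\bigl(W_p^+\cap W_\eta^\circ\bigr).
\]
Thus $c_{\rho^+}(\eta)$ is the corank of the regulator matrix of $\rho^+$ at $\eta$. The stabilization is \emph{admissible} if $c_{\rho^+}(\one)=0$.

Fix a stable lattice $T_p\subset W_p$, and put
\[
a_{\rho,\eta}=j\left(\frac{L^*((\rho\otimes\eta)^*,0)}{\Reg_{\omega_\infty^+}(\rho\otimes\eta)}\right)\in\Qpb^\times .
\]
The complex regulator is computed with the $\psi_{\eta,k}$ and with a $\Qb$-rational $T_p$-optimal basis $\omega_\infty^+$, as in \cite[\S1.1]{Mak}. Stark's conjecture predicts that $a_{\rho,\eta}\in\Qb$.

Given $\rho^+$, let $\omega$ be a basis of $\det(W_p^+\cap T_p)$, put $W_p^-=W_p/W_p^+$, and let $e=\dim(W_p^-)^{\sigma=1}$. Let $X_\infty(\rho,\rho^+)$ be the dual Selmer group of \cite[\S3.2]{Mak}, and put
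\[
\cE(\rho,\rho^+)=\det\bigl(1-p^{-1}\sigma\mid W_p^+\bigr)\det\bigl(1-\sigma^{-1}\mid W_p^-/(W_p^-)^{\sigma=1}\bigr).
\]
The invariant $\cL(\rho,\rho^+)$ of an admissible stabilization is recalled in \S\ref{sec:L}. Here is Conjecture A of \cite{Mak}, in the equivalent normalization of \cite[\S3.3]{Mak}.

\begin{conjM}
There exists $\theta_{\rho,\omega}\in\Frac(\Lambda)$, without poles away from $\one$, with the following properties.
\begin{description}
\item[EX] For every $\eta\neq\one$ of conductor $p^n$,
\[
\eta(\theta_{\rho,\omega})=\mathfrak{g}(\eta^{-1})^{-d^+}\,a_{\rho,\eta}\,R_{\rho,\eta}(\sigma^n\omega),
\]
where $\mathfrak{g}$ denotes the Gauss sum.
\item[IMC] It generates the characteristic ideal of $X_\infty(\rho,\rho^+)$, which is taken to be zero if this module is not torsion.
\item[EZC] If $\rho^+$ is admissible, then
\[
\kappa^s(\theta_{\rho,\omega})=(-1)^e\,\cE(\rho,\rho^+)\,\cL(\rho,\rho^+)\,R_{\rho,\one}(\omega)\,a_{\rho,\one}\,s^e+O(s^{e+1}).
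\]
\end{description}
\end{conjM}

For any other basis $\omega$ of $\det W_p^+$, we define $\theta_{\rho,\omega}$ by scaling.

\subsection{The main results}
We use the following statement throughout the paper.

\begin{inputS}
If $\alpha_1,\dots,\alpha_r\in\Qb^\times$ have $\bQ$-linearly independent $p$-adic logarithms, then these logarithms are algebraically independent over $\bQ$.
\end{inputS}

This is the weak $p$-adic Schanuel conjecture \cite[Conj.~3.10]{CM}. It is a special case of the $p$-adic Schanuel conjecture, because each $\alpha_i$ has a power which is a power of $p$ times a number close to $1$. We know the announced proof \cite{OAI} only through the accounts \cite{Feng,VPR} and have not checked it. The reader may therefore prefer to regard (S) as a standing hypothesis.

In \S\ref{sec:coleman} we extract from \cite{Mak} a linear form
\[
\Theta_\rho:\textstyle\bigwedge^{d^+}W_p\longrightarrow\Lambda[1/p],
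\]
well defined up to a single unit. For every stabilization, $\Theta_\rho(\omega)$ generates the characteristic ideal of $X_\infty(\rho,\rho^+)$ after inverting $p$. Choose a basis of $W$ made of eigenvectors of $\sigma$. Each subset $\alpha$ of size $d^+$ of this basis spans a motivic stabilization, whose determinant has a basis $\omega_\alpha$. The elements $\Theta_\rho(\omega_\alpha)$ are the maximal minors of one matrix, so they satisfy the Pl\"ucker relations.

Let $\cK\subseteq\Frac(\Lambda)$ be the subfield generated by $\Qpb$ and by all $F\in\Lambda[1/p]$ such that $\eta(F)\in\Qb$ for all but finitely many $\eta\in\hG$. It contains $\Gamma$. It also contains the bounded $p$-adic $L$-functions that interpolate algebraic critical values on $\hG$, such as those of totally odd Artin representations and of ordinary newforms of weight at least two.

\begin{THM}\label{thm:A}
Let $\rho_1,\dots,\rho_m$ be pairwise non-isomorphic irreducible representations with $d^+\geq1$. Let $I\subseteq\cK[X_{i,\alpha}]$ be the ideal generated by the Pl\"ucker quadrics in each of the $m$ groups of variables.
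\begin{enumerate}
\item A polynomial in $\cK[X_{i,\alpha}]$ which is homogeneous in each group of variables vanishes at $(\Theta_{\rho_i}(\omega_\alpha))_{i,\alpha}$ if and only if it lies in $I$.
\item Assume that \textbf{EX} holds for all the $\omega_\alpha$ and that all the $a_{\rho_i,\eta}$ are algebraic. Then $I$ is the ideal of all polynomial relations between the $\theta_{\rho_i,\omega_\alpha}$.
\end{enumerate}
\end{THM}

\begin{CORO}\label{cor:1}\leavevmode
\begin{enumerate}
\item Consider the $p$-adic $L$-functions $\theta_{\rho,\omega_\alpha}$ of the following representations: the non-trivial even Dirichlet characters of conductor prime to $p$, and the irreducible representations induced from a character of order prime to $p$ of an imaginary quadratic field. There is one function for each Dirichlet character and there are two for each induced representation. Taken all together, they are algebraically independent over $\cK$.
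\item Let $k$ be a CM field of degree $2g$ in which $p$ splits completely, and let $\rho=\Ind_k^\bQ\chi$ be an irreducible representation induced from a character. Let $\omega_\Sigma$ be a basis of the determinant of the stabilization attached to a $p$-adic CM type $\Sigma$. Then the ratios $\Theta_\rho(\omega_\Sigma)/\Theta_\rho(\omega_{\Sigma'})$ generate an extension of $\cK$ of transcendence degree $g^2-g+1$.
\end{enumerate}
\end{CORO}

The first part applies in particular to the plus and minus $p$-adic $L$-functions constructed in \cite{Mak} at inert primes. By the second part, the $2^g$ series attached to CM types satisfy a non-trivial homogeneous relation exactly when $g\geq4$. For Dirichlet characters, independence results modulo $p$ were obtained by other methods in \cite{AR}.

Our second result concerns arbitrary stabilizations. They are the $\Qpb$-points of the fixed locus of $\sigma$ in the Grassmannian $\Gr(d^+,W)$. Let $W_\beta$ be the eigenspaces of $\sigma$. The irreducible components of the fixed locus are the products
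\[
S=\prod_\beta\Gr(n_\beta,W_\beta),\qquad\sum_\beta n_\beta=d^+.
\]
Let $m(\rho)$ be the largest of their dimensions. We have $m(\rho)\leq d^+d^-$, with equality if $\sigma$ is scalar. Let $s_c$ be the Schubert class on $\Gr(d^+,W)$ given by the $c\times c$ square, with $s_0=1$, and with $s_c=0$ if $c>\min(d^+,d^-)$.

\begin{THM}\label{thm:B}
Let $\rho$ be irreducible, and let $S$ be a component as above. A function $c:\hG\to\bZ_{\geq0}$ equals $c_{\rho^+}$ for some $\rho^+\in S(\Qpb)$ if and only if it has finite support and
\[
[S]\cdot\prod_{\eta}s_{c(\eta)}\neq0
\]
in the Chow ring of $\Gr(d^+,W)$. In particular:
\begin{enumerate}
\item Every stabilization satisfies $\sum_\eta c_{\rho^+}(\eta)^2\leq m(\rho)$.
\item A subset of $\hG$ is the set of characters at which the regulator of some stabilization vanishes if and only if it has at most $m(\rho)$ elements.
\item For every stabilization, $\Theta_\rho(\omega)$ vanishes at no more than $m(\rho)$ non-trivial characters of finite order, and this bound is attained.
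\end{enumerate}
\end{THM}

The idea that (S) puts global units in general position is not ours. It underlies the strong Leopoldt conjecture of Calegari and Mazur \cite{CM}, and it is used for regulators and $\cL$-invariants in \cite{Mak,DM}. What we add is to apply it to all the twists $\rho\otimes\eta$ simultaneously. A transcendental stabilization, or a relation with transcendental coefficients, has only finitely many parameters, so it can be in special position for only finitely many twists.

We call $\rho^+$ \emph{non-degenerate} if $c_{\rho^+}$ is identically zero and $\cL(\rho,\rho^+)\neq0$. Such stabilizations always exist (Lemma \ref{lem:nondeg}). We say that Conjecture M \emph{holds for $\rho$} if it holds for every stabilization of $\rho$.

\begin{THM}\label{thm:C}
Consider representations whose image has order prime to $p$.
\begin{enumerate}
\item If Conjecture M holds for one non-degenerate stabilization of $\rho$, then it holds for $\rho$.
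\item If it holds for two of $\rho_1$, $\rho_2$ and $\rho_1\oplus\rho_2$, then it holds for the third.
\end{enumerate}
\end{THM}

The point of (2) is that a stabilization of $\rho_1\oplus\rho_2$ need not be a sum of stabilizations.

\begin{CORO}\label{cor:2}
Let $\rho$ be a representation whose image $G$ has order prime to $p$.
\begin{enumerate}
\item If Conjecture M holds for $\Ind\chi$ for every non-trivial one-dimensional character $\chi$ of a subgroup of $G$, then it holds for $\rho$.
\item Conjecture M holds for $\rho$ if each irreducible constituent of $\rho$ is a Dirichlet character, or has $d^+=0$, or is induced from a one-dimensional character of an imaginary quadratic field in which $p$ splits and whose class number is prime to $p$.
\end{enumerate}
\end{CORO}

Together with \cite[Thm.~C]{Mak}, the first part shows that Conjecture M for such a $\rho$, monomial or not, follows from the Rubin-Stark conjecture and the Iwasawa-theoretic conjectures of Burns, Kurihara and Sano \cite{BKS}.

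\subsection{Organisation of the paper}
Statement (S) enters only in \S\ref{sec:logs}. In \S\ref{sec:coleman} we define $\Theta_\rho$ and compute its special values. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:generic}, and Theorem \ref{thm:C} in \S\ref{sec:formalism}. The corollaries are deduced in \S\ref{sec:examples}.

\section{Logarithms of units}\label{sec:logs}

\subsection{Independence along the tower}

\begin{lemma}\label{lem:sym}
Let $L/\bQ$ be a finite Galois extension, and let $V$ be the sum of the non-trivial isotypic components of $\Qb\otimes\cO_L[1/p]^\times$. Then the homomorphism $\Sym_{\Qb}V\to\Qpb$ induced by $\log_p$ is injective.
\end{lemma}

\begin{proof}
We have $V=\Qb\otimes V_\bQ$, where $V_\bQ$ is the kernel of the norm to $\bQ$ on $\bQ\otimes\cO_L[1/p]^\times$. An algebraic number with zero logarithm has a power in $p^\bZ$, so $\log_p$ is injective on $V_\bQ$. By (S), the logarithms of a basis of $V_\bQ$ are algebraically independent over $\bQ$, hence over $\Qb$.
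\end{proof}

\begin{proposition}\label{prop:indep}
Let $\rho$ run through the isomorphism classes of irreducible representations, and for each of them let $w_1,\dots,w_d$ be a basis of $W$. Then the numbers
\[
\log_p\psi_{\eta,k}(w_i)\qquad(\eta\in\hG,\ 1\leq i\leq d,\ 1\leq k\leq d^+),
\]
taken for all $\rho$ together, are algebraically independent over $\Qb$.
\end{proposition}

\begin{proof}
Inertia at $p$ acts on $\rho\otimes\eta$ through $\eta$, and it surjects onto $\Gamma$. So the irreducible representations $\rho\otimes\eta$ are non-trivial and pairwise non-isomorphic. By Schur's lemma, the evaluation map
\[
\bigoplus_{\rho,\eta}(W\otimes\eta)\otimes\mathrm{H}_{\rho,\eta}\longrightarrow\Qb\otimes\overline{\bZ}^\times
\]
is injective. Any finite number of the elements $\psi_{\eta,k}(w_i)$ are therefore linearly independent in the space $V$ of Lemma \ref{lem:sym}, for $L$ large enough. That lemma concludes the proof.
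\end{proof}

In particular, if $\rho$ is irreducible, then $W_\eta^\circ$ has dimension $d^-$, and $c_{\rho^+}=0$ for every motivic $\rho^+$.

\subsection{The $\cL$-invariant}\label{sec:L}
Let $\rho$ be any representation. Put $W_p^0=W_p^{\sigma=1}$, $f=\dim W_p^0$ and
\[
\cH=\Hom_G\bigl(W_p,\Qpb\otimes\cO_H[1/p]^\times\bigr).
\]
Each $t\in W_p$ defines two linear forms on $\cH$, namely $\log^t:\psi\mapsto\log_p\psi(t)$ and $\ord^t:\psi\mapsto\ord_p\psi(t)$. The second one is zero if $t$ is an eigenvector of $\sigma$ with eigenvalue different from $1$. Letting $t$ vary in $W_p^0$, we obtain two maps
\[
\ord^0,\ \log^0:\cH\longrightarrow(W_p^0)^*.
\]
The map $\ord^0$ is surjective with kernel $\Qpb\otimes\mathrm{H}_{\rho,\one}$, by the finiteness of the class group. Given a basis $x_1,\dots,x_f$ of $W_p^0$, choose $\varphi_1,\dots,\varphi_f\in\cH$ which $\ord^0$ sends to the dual basis. For linear forms $\ell_1,\dots,\ell_{d^++f}$ on $\cH$, let $D(\ell_1,\dots,\ell_{d^++f})$ be their determinant on the basis
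\[
\psi_{\one,1},\dots,\psi_{\one,d^+},\varphi_1,\dots,\varphi_f.
\]

Let $\rho^+$ be a stabilization, and put $h=f-e$. Write $\omega=t_1\wedge\dots\wedge t_{d^+}$, where $t_i$ is an eigenvector with eigenvalue $\beta_i$, and $\beta_i=1$ exactly for $i\leq h$. Take for $(x_i)$ a basis of the form $t_1,\dots,t_h,y_1,\dots,y_e$. Then
\begin{equation}\label{eq:R}
R_{\rho,\one}(\omega)=D\bigl(\log^{t_1},\dots,\log^{t_{d^+}},\ \ord^{t_1},\dots,\ord^{t_h},\ \ord^{y_1},\dots,\ord^{y_e}\bigr).
\end{equation}
If $\rho^+$ is admissible, the definition of $\cL(\rho,\rho^+)$ in \cite[\S3.8]{Mak} therefore reads
\begin{equation}\label{eq:L}
\cL(\rho,\rho^+)R_{\rho,\one}(\omega)=D\bigl(\log^{t_1},\dots,\log^{t_{d^+}},\ \ord^{t_1},\dots,\ord^{t_h},\ \log^{y_1},\dots,\log^{y_e}\bigr).
\end{equation}

We claim no originality for the next lemma; compare \cite{DM}. The device of substituting valuations for logarithms is the one by which the Gross-Kuz'min conjecture is deduced from transcendence (see \cite{Feng}).

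\begin{lemma}\label{lem:nondeg}
Every representation has a non-degenerate stabilization. Consequently, the forms $R_{\rho,\eta}$ are non-zero and the map $\log^0$ is surjective.
\end{lemma}

\begin{proof}
A direct sum of non-degenerate stabilizations is non-degenerate, so we may assume that $\rho$ is irreducible. Let $\rho^+$ be motivic. We know that $c_{\rho^+}=0$, and we may take all the bases above to be defined over $\Qb$. The right-hand side of \eqref{eq:L} is then the image under $\log_p$ of an element $\mathfrak{D}\in\Sym V$, with $V$ as in Lemma \ref{lem:sym} for $L=H$.

Apply to $\mathfrak{D}$ the homomorphism $\Sym V\to\Qpb[z]$ induced by $\log_p+z\ord_p$. In the first $h$ rows, the terms in $z$ are removed by subtracting multiples of the rows $\ord^{t_i}$. In the next $d^+-h$ rows they vanish. So the coefficient of $z^e$ is the determinant \eqref{eq:R}, which is non-zero. Thus $\mathfrak{D}\neq0$, and Lemma \ref{lem:sym} gives $\cL(\rho,\rho^+)\neq0$.

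Finally, the forms in \eqref{eq:L} are then linearly independent, and they include the coordinates of $\log^0$.
\end{proof}

\section{The family of algebraic $p$-adic $L$-functions}\label{sec:coleman}

\subsection{Determinants of Coleman maps}
Let $U'_\infty$ be the inverse limit of the pro-$p$ completions of the groups of $p$-units along $H\bQ_\infty/H$, with scalars extended to $\overline{\bZ}_p$. The $\Lambda$-module $\Hom_G(T_p,U'_\infty)$ is free of rank $d^+$ \cite[\S3.6]{Mak}. We fix a basis $\Psi_1,\dots,\Psi_{d^+}$.

Let $\Psi$ be in this module, and let $t\in W_p$ be an eigenvector of $\sigma$ with eigenvalue $\beta$. We localize $\Psi(t)$ at our place above $p$ and apply the extended Coleman map of \cite[\S2.2]{Mak}. This gives an element $\Col\Psi(t)\in\Frac(\Lambda)$, and we extend the definition to all $t\in W_p$ by linearity. We need three facts from \cite[\S\S2.1--2.3, \S3.7]{Mak}, in which $\Psi^0\in\cH$ denotes the bottom layer of $\Psi$.

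\begin{enumerate}
\item[(C1)] Let $\eta\neq\one$ have conductor $p^n$. There is a projection $\Psi\mapsto\Psi^\eta\in\Qpb\otimes\mathrm{H}_{\rho,\eta}$ which sends the $\Psi_k$ to a basis, and
\[
\eta(\Col\Psi(t))=\frac{p^{n-1}}{\mathfrak{g}(\eta^{-1})}\,\log_p\Psi^\eta(\sigma^nt).
\]
\item[(C2)] If $\beta\neq1$, then $\Col\Psi(t)\in\Lambda[1/p]$, and its value at $\one$ is $\dfrac{1-p^{-1}\beta}{1-\beta^{-1}}\,\log^t(\Psi^0)$.
\item[(C3)] If $\beta=1$, then $(\gamma-1)\Col\Psi(t)\in\Lambda[1/p]$, we have $\log^t(\Psi^0)=0$, and
\[
\lim_{s\to0}s\,\kappa^s(\Col\Psi(t))=(1-p^{-1})\ord^t(\Psi^0).
\]
\end{enumerate}

Let $Z_\rho$ be the Pontryagin dual of the group of everywhere locally trivial classes in $\mathrm{H}^1(\bQ_\infty,W_p/T_p)$. It is a torsion module. Let $g_\rho$ generate its characteristic ideal, and define
\[
\Theta_\rho(w_1\wedge\dots\wedge w_{d^+})=(\gamma-1)^f\,g_\rho\,\det\bigl(\Col\Psi_k(w_i)\bigr)_{i,k}.
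\]
By (C2) and (C3), this form takes values in $\Lambda[1/p]$.

\begin{proposition}\label{prop:Theta}\leavevmode
\begin{enumerate}
\item For $\eta\neq\one$ of conductor $p^n$, the form $\eta\circ\Theta_\rho$ is a non-zero multiple of $R_{\rho,\eta}\circ\sigma^n$.
\item For every stabilization, $\Theta_\rho(\omega)$ generates the characteristic ideal of $X_\infty(\rho,\rho^+)$ in $\Lambda[1/p]$. If $p\nmid\#G$ and $\omega$ is a basis of $\det(W_p^+\cap T_p)$, it generates this ideal in $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), it suffices by (C1) to show that $\eta(g_\rho)\neq0$. Let $A_\infty$ be the unramified Iwasawa module of $H\bQ_\infty$. By inflation-restriction, $Z_\rho[1/p]$ is a quotient of a sum of copies of $A_\infty[1/p]$. The primes above $p$ are totally ramified in $H\bQ_\infty/H$. Hence the quotient of $A_\infty$ by $(\gamma^{p^r}-1)/(\gamma-1)$ is finite for every $r$ \cite[\S13.3]{Wa}, and so $\eta(g_\rho)\neq0$.

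We prove (2). If $X_\infty(\rho,\rho^+)$ is not torsion, then $R_{\rho,\eta}(\omega)=0$ for all $\eta\neq\one$ by \cite[Thm.~A]{Mak}, so $\Theta_\rho(\omega)=0$ by (1). If it is torsion, the exact sequences of \cite[\S3.2, \S3.5]{Mak} show that its characteristic ideal is the product of those of three modules:
\begin{itemize}
\item a lattice of rank $e$ with trivial $\Gamma$-action,
\item the module $Z_\rho$,
\item the cokernel of the strict localization map $\mathrm{Loc}_+^{\mathrm{str}}$.
\end{itemize}
The map $\mathrm{Loc}_+^{\mathrm{str}}$ has source $\Hom_G(T_p,U'_\infty)$. After inverting $p$, evaluation at the $t_i$ and the Coleman maps identify its target with $\bigl((\gamma-1)^{-1}\Lambda\bigr)^h\oplus\Lambda^{d^+-h}$. If $p\nmid\#G$, the $t_i$ can be chosen to be a basis of $W_p^+\cap T_p$, and this identification is integral. The third characteristic ideal is thus generated by $(\gamma-1)^h\det(\Col\Psi_k(t_i))$. Since $e+h=f$, the claim follows.
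\end{proof}

\subsection{The leading term at the trivial character}
By Lemma \ref{lem:nondeg}, we can choose $\varphi'_1,\dots,\varphi'_f\in\cH$ which $\log^0$ sends to the basis dual to $(x_i)$. Define $\Delta_\rho\in\Qpb$ by
\[
\Psi_1^0\wedge\dots\wedge\Psi_{d^+}^0\wedge\varphi'_1\wedge\dots\wedge\varphi'_f=\Delta_\rho\cdot\psi_{\one,1}\wedge\dots\wedge\psi_{\one,d^+}\wedge\varphi_1\wedge\dots\wedge\varphi_f.
\]
The kernel of $\log^0$ has dimension $d^+$ and contains the $\Psi_k^0$ by (C3). So $\Delta_\rho$ does not depend on the lifts $\varphi'_i$. It clearly does not depend on the lifts $\varphi_i$, and a change of the basis $(x_i)$ scales both sides equally. Put $\varpi=\log_p\kappa(\gamma)$ and
\[
b_\rho=\frac{(-\varpi)^f\,\one(g_\rho)\,\Delta_\rho}{\det(1-\sigma^{-1}\mid W_p/W_p^0)}.
\]
This number does not involve any stabilization. The next computation extends the one made for monomial representations in \cite[\S5.4]{Mak}.

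\begin{proposition}\label{prop:leading}
For every admissible stabilization,
\[
\kappa^s(\Theta_\rho(\omega))=(-1)^e\,\cE(\rho,\rho^+)\,\cL(\rho,\rho^+)\,R_{\rho,\one}(\omega)\,b_\rho\,s^e+O(s^{e+1}).
\]
\end{proposition}

\begin{proof}
We use the bases of \S\ref{sec:L}. Let $\nu$ be the determinant of the forms
\[
\ord^{t_1},\dots,\ord^{t_h},\ \log^{t_{h+1}},\dots,\log^{t_{d^+}}
\]
on $\Psi_1^0,\dots,\Psi_{d^+}^0$. We have $\kappa^s(\gamma-1)=\varpi s+O(s^2)$. By (C2) and (C3), $\kappa^s(\Theta_\rho(\omega))$ is therefore $O(s^e)$, and its coefficient of $s^e$ is
\[
\varpi^f\,\one(g_\rho)\,(1-p^{-1})^h\prod_{i>h}\frac{1-p^{-1}\beta_i}{1-\beta_i^{-1}}\cdot\nu
=\frac{\varpi^f\,\one(g_\rho)\,\cE(\rho,\rho^+)}{\det(1-\sigma^{-1}\mid W_p/W_p^0)}\cdot\nu.
\]
The forms $\log^{x_i}$ kill the $\Psi_k^0$ and are dual to the $\varphi'_i$. Expanding a block triangular determinant, we obtain
\[
\nu=\Delta_\rho\,D\bigl(\ord^{t_1},\dots,\ord^{t_h},\log^{t_{h+1}},\dots,\log^{t_{d^+}},\ \log^{t_1},\dots,\log^{t_h},\log^{y_1},\dots,\log^{y_e}\bigr).
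\]
This list of forms differs from the one in \eqref{eq:L} by $h$ transpositions. Hence
\[
\nu=(-1)^h\Delta_\rho\,\cL(\rho,\rho^+)\,R_{\rho,\one}(\omega),
\]
and we conclude because $(-1)^h=(-1)^f(-1)^e$.
\end{proof}

\section{Relations and zeros}\label{sec:generic}

\subsection{Proof of Theorem \ref{thm:A}}
Let $Y_i$ be a matrix of indeterminates of size $d(\rho_i)\times d^+(\rho_i)$, and let $N$ be the total number of entries of $Y=(Y_1,\dots,Y_m)$. For $P\in\cK[X_{i,\alpha}]$, let $Q\in\cK[Y]$ be obtained by replacing $X_{i,\alpha}$ with the corresponding maximal minor of $Y_i$. The Pl\"ucker quadrics generate all relations between maximal minors, so $Q=0$ if and only if $P\in I$.

For $\eta\neq\one$ of conductor $p^n$, let $A_{i,\eta}$ be the matrix $(\log_p\psi_{\eta,k}(\sigma^nw_l))_{l,k}$ attached to $\rho_i$ and to its chosen eigenbasis $(w_l)$. By Proposition \ref{prop:indep}, the entries of all the matrices $A_{i,\eta}$ are algebraically independent over $\Qb$. By Proposition \ref{prop:Theta}, the vector $(\eta(\Theta_{\rho_i}(\omega_\alpha)))_\alpha$ is a non-zero multiple of the vector of maximal minors of $A_{i,\eta}$.

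We prove (1). The elements of $I$ vanish at $(\Theta_{\rho_i}(\omega_\alpha))$ by the definition of $\Theta_{\rho_i}$. Conversely, let $P$ be a multihomogeneous relation, and suppose that $Q\neq0$. After clearing denominators, the coefficients of $P$ lie in a ring $k_0[F_1,\dots,F_r]\subseteq\Lambda[1/p]$. Here $k_0\subset\Qpb$ is a finitely generated extension of $\Qb$, and each $F_l$ takes algebraic values at almost all $\eta$. Let $t$ be the transcendence degree of $k_0$ over $\Qb$.

For almost all $\eta$, the polynomial $\eta(Q)$ is non-zero and has coefficients in $k_0$. By multihomogeneity, it vanishes at $(A_{1,\eta},\dots,A_{m,\eta})$. The $N$ entries of these matrices thus generate an extension of $k_0$ of transcendence degree at most $N-1$. Now take $t+1$ such characters. The field generated by the corresponding $(t+1)N$ entries has transcendence degree over $\Qb$ at most
\[
t+(t+1)(N-1)=(t+1)N-1.
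\]
This contradicts their algebraic independence, so $Q=0$.

For (2), multiply the first column of $A_{i,\eta}$ by the non-zero algebraic number $\mathfrak{g}(\eta^{-1})^{-d^+(\rho_i)}a_{\rho_i,\eta}$. The entries remain algebraically independent. By \textbf{EX}, the values $\eta(\theta_{\rho_i,\omega_\alpha})$ are now exactly the maximal minors of $A_{i,\eta}$. So the Pl\"ucker relations hold at every $\eta\neq\one$, hence identically. The argument above, applied to characters which are not poles, then proves the converse with no homogeneity assumption. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Let $\mathbb{G}=\Gr(d^-,W)$, seen as a variety over $\Qb$. Let $E\subset\hG$ be finite. The map which sends $d^+$ independent linear forms on $W$ to their common kernel is dominant and defined over $\Qb$. By Proposition \ref{prop:indep}, the point
\[
x_E=(W_\eta^\circ)_{\eta\in E}\in\mathbb{G}^E(\Qpb)
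\]
therefore lies on no proper closed subvariety defined over $\Qb$. In other words, it is a geometric generic point.

For $c:\hG\to\bZ_{\geq0}$ with finite support, put $|c|=\sum_\eta c(\eta)^2$, and consider the closed subvariety
\[
Y_c=\{V\in S_{\Qpb}\ :\ \dim(V\cap W_\eta^\circ)\geq c(\eta)\text{ for all }\eta\}.
\]

\begin{lemma}\label{lem:Y}
The variety $Y_c$ is non-empty if and only if $[S]\cdot\prod_\eta s_{c(\eta)}\neq0$. In that case it has pure dimension $\dim S-|c|$.
\end{lemma}

\begin{proof}
If some $c(\eta)$ exceeds $\min(d^+,d^-)$, then both conditions fail, so we exclude this case. Let $E$ be the support of $c$, and define over $\Qb$
\[
J=\{(V,(x_\eta))\in S\times\mathbb{G}^E\ :\ \dim(V\cap x_\eta)\geq c(\eta)\text{ for all }\eta\in E\}.
\]
Since $V$ and $x_\eta$ have complementary dimensions, the condition on $x_\eta$ defines a Schubert variety of codimension $c(\eta)^2$. So $J\to S$ is a fibre bundle with irreducible fibres, and $J$ is irreducible of dimension $\dim S+\dim\mathbb{G}^E-|c|$.

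The projection $J\to\mathbb{G}^E$ is proper, and $Y_c$ is its fibre above $x_E$. Hence $Y_c$ is non-empty if and only if this projection is surjective, and it then has pure dimension $\dim S-|c|$.

A general fibre of the projection is the intersection of $S$ with general translates of Schubert varieties of classes $s_{c(\eta)}$. By Kleiman's transversality theorem \cite{Kl}, it represents the class $[S]\cdot\prod_\eta s_{c(\eta)}$. A non-zero effective cycle on a projective variety has non-zero class. So the general fibre is non-empty exactly when this product is non-zero.
\end{proof}

Let $\rho^+\in S(\Qpb)$. It lies on $Y_c$ for every finitely supported $c\leq c_{\rho^+}$, so $|c|\leq\dim S$ for every such $c$. Thus $c_{\rho^+}$ has finite support and $|c_{\rho^+}|\leq\dim S$. The corresponding product of classes is non-zero by Lemma \ref{lem:Y}.

Conversely, suppose that the product attached to $c$ is non-zero, so that $Y_c$ is non-empty. For $\eta\in\hG$, let $c^\eta$ be obtained from $c$ by adding $1$ to its value at $\eta$. Then $|c^\eta|>|c|$, so $Y_{c^\eta}$ is empty or has smaller dimension than $Y_c$. The set $\hG$ is countable and $\Qpb$ is uncountable. Hence $Y_c$ has a $\Qpb$-point outside all the $Y_{c^\eta}$. This point is a stabilization with $c_{\rho^+}=c$.

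This proves the main assertion and (1). The class $s_1$ is ample, so $[S]\cdot s_1^r\neq0$ if and only if $r\leq\dim S$. With (1), this gives (2). Finally, (3) follows from (2) and Proposition \ref{prop:Theta}(1). \qed

\begin{remark}
The inequality in (1) does not suffice for $c$ to occur. Suppose that $d^+=d^-=3$ and that $\sigma$ is scalar. Two distinct characters cannot both have corank $2$, although $4+4\leq9$. Indeed, two planes in $W_p^+$ would meet non-trivially, whereas $W_\eta^\circ\cap W_{\eta'}^\circ=0$.
\end{remark}

\section{Independence of the stabilization}\label{sec:formalism}

In this section, all representations have image of order prime to $p$. Any two stable lattices in $W_p$ are then isomorphic. So the validity of Conjecture M for $\rho$ does not depend on $T_p$, and we may equip a direct sum with the direct sum of the lattices.

\subsection{A formulation without stabilizations}
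Let $\eta\neq\one$ have conductor $p^n$. By Lemma \ref{lem:nondeg} and Proposition \ref{prop:Theta}(1), there is a unique $r_\rho(\eta)\in\Qpb^\times$ such that
\begin{equation}\label{eq:r}
r_\rho(\eta)\cdot(\eta\circ\Theta_\rho)=\mathfrak{g}(\eta^{-1})^{-d^+}\,a_{\rho,\eta}\cdot(R_{\rho,\eta}\circ\sigma^n)
\end{equation}
as linear forms on $\bigwedge^{d^+}W_p$.

\begin{proposition}\label{prop:star}
The following are equivalent.
\begin{enumerate}
\item[(i)] Conjecture M holds for $\rho$.
\item[(ii)] It holds for some non-degenerate stabilization of $\rho$.
\item[(iii)] There is $\lambda\in\Lambda^\times$ such that $\eta(\lambda)=r_\rho(\eta)$ for all $\eta\neq\one$, and $\one(\lambda)\,b_\rho=a_{\rho,\one}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:nondeg} shows that (i) implies (ii).

Assume (ii). By \textbf{IMC} and Proposition \ref{prop:Theta}(2), we have $\theta_{\rho,\omega}=\lambda\,\Theta_\rho(\omega)$ for some $\lambda\in\Lambda^\times$. For $\eta\neq\one$, non-degeneracy gives $\eta(\Theta_\rho(\omega))\neq0$. Comparing \textbf{EX} with \eqref{eq:r}, we get $\eta(\lambda)=r_\rho(\eta)$. Next, compare \textbf{EZC} with Proposition \ref{prop:leading}, and cancel the non-zero factor $\cE(\rho,\rho^+)\cL(\rho,\rho^+)R_{\rho,\one}(\omega)$. This gives $\one(\lambda)b_\rho=a_{\rho,\one}$.

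Assume (iii), and put $\theta_{\rho,\omega}=\lambda\,\Theta_\rho(\omega)$ for an arbitrary stabilization. Then \textbf{EX} follows from \eqref{eq:r}, \textbf{IMC} from Proposition \ref{prop:Theta}(2), and \textbf{EZC} from Proposition \ref{prop:leading}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Part (1) is contained in Proposition \ref{prop:star}. For (2), let $\rho=\rho_1\oplus\rho_2$. Form all the bases attached to $\rho$ by concatenating those of $\rho_1$ and $\rho_2$, and take $g_\rho=g_{\rho_1}g_{\rho_2}$. As alternating forms on $W_p$, we then have
\[
\Theta_\rho=\Theta_{\rho_1}\wedge\Theta_{\rho_2},\qquad R_{\rho,\eta}=R_{\rho_1,\eta}\wedge R_{\rho_2,\eta}.
\]
Complex $L$-functions and complex regulators are multiplicative, so $a_{\rho,\eta}=a_{\rho_1,\eta}a_{\rho_2,\eta}$ for all $\eta$. It follows from \eqref{eq:r} that $r_\rho(\eta)=r_{\rho_1}(\eta)r_{\rho_2}(\eta)$.

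In the equation defining $\Delta_\rho$, the same permutation on both sides separates the vectors of $\rho_1$ from those of $\rho_2$. Hence $\Delta_\rho=\Delta_{\rho_1}\Delta_{\rho_2}$, and so $b_\rho=b_{\rho_1}b_{\rho_2}$. Note also that (iii) forces $b_\rho\neq0$, since $a_{\rho,\one}\neq0$.

Suppose that (iii) holds for two of the three representations. Then it holds for the third, with the product or the quotient of the two units. Proposition \ref{prop:star} concludes the proof. \qed

\section{Examples and applications}\label{sec:examples}

\subsection{Dirichlet characters and imaginary quadratic fields}
We prove Corollary \ref{cor:1}(1). The representations in question have $(d,d^+)=(1,1)$ or $(2,1)$, so there are no Pl\"ucker relations. The statement \textbf{EX} holds for them by \cite[\S6.2, \S6.5]{Mak}. The numbers $a_{\rho,\eta}$ are algebraic, because Stark's conjecture is known for abelian characters of $\bQ$ and of imaginary quadratic fields \cite[Chap.~IV]{Tate}. So Theorem \ref{thm:A}(2) applies with $I=0$. \qed

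\subsection{CM types}
We prove Corollary \ref{cor:1}(2). The space $W$ is a sum of $2g$ lines indexed by the embeddings of $k$. These lines are $\sigma$-stable, because $p$ splits completely in $k$. They are grouped into $g$ conjugate pairs, and the stabilization of a CM type is spanned by one line from each pair \cite[\S6.4]{Mak}.

Fix a type $\Sigma_0$. Theorem \ref{thm:A} gives $\Theta_\rho(\omega_{\Sigma_0})\neq0$. Column operations over $\Frac(\Lambda)$ thus bring the matrix $(\Col\Psi_k(w_i))$ to the form $\binom{1}{B}$, where $B$ has size $g\times g$, and the $i$-th rows of the two blocks are conjugate. The entries of $B$ are coordinates on an affine chart of the Grassmannian, so they are algebraically independent over $\cK$ by Theorem \ref{thm:A}.

Up to sign, the ratios $\Theta_\rho(\omega_\Sigma)/\Theta_\rho(\omega_{\Sigma_0})$ are the principal minors of $B$. In characteristic zero, the principal minors of a generic $g\times g$ matrix generate a field of transcendence degree $g^2-g+1$. This is a result of Stouffer, recalled in \cite{LS}. \qed

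\begin{remark}
Assume the Rubin-Stark conjecture and the explicit reciprocity conjecture recalled in \cite[\S6.4]{Mak}. Then the cyclotomic Katz $p$-adic $L$-functions of $\chi$, suitably normalized, are a common multiple of the $\Theta_\rho(\omega_\Sigma)$. So these conjectures predict polynomial identities between the Katz functions of different CM types as soon as $g\geq4$. We do not prove these identities for the analytic functions.
\end{remark}

\subsection{Reduction to monomial representations}
We prove Corollary \ref{cor:2}. By Brauer's theorem, $\rho=\sum_in_i\Ind_{G_i}^G\chi_i$ in the representation ring of $G$, where the $G_i$ are nilpotent and the $\chi_i$ are one-dimensional. As $\rho$ has no invariants, the $n_i$ for which $\chi_i=\one$ add up to zero. So in these terms we may replace $\Ind_{G_i}^G\one$ with $\Ind_{G_i}^G(\one-\mathrm{reg}_{G_i})$, where $\mathrm{reg}_{G_i}$ is the regular representation.

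Since $G_i$ is nilpotent, each of its non-trivial irreducible representations is induced from a one-dimensional character, which is necessarily non-trivial. Therefore $\rho\oplus\rho'\simeq\rho''$, where $\rho'$ and $\rho''$ are sums of representations induced from non-trivial one-dimensional characters. Part (1) now follows from Theorem \ref{thm:C}(2).

For (2), Theorem \ref{thm:C} reduces us to one non-degenerate stabilization of an irreducible representation. Even Dirichlet characters are treated in \cite[\S6.2]{Mak}, and the induced representations in \cite[\S\S6.4--6.5]{Mak}. Suppose that $d^+=0$. Then \textbf{EX} and \textbf{IMC} hold by \cite[\S6.3]{Mak}, where \textbf{EZC} is identified with the Gross-Stark conjecture. As recalled there, the work of Dasgupta-Kakde-Ventullo \cite{DKV} and of Burns gives this conjecture once Gross's regulators are known to be non-zero. These regulators are the $\cL$-invariants of representations with $d^+=0$, so they are non-zero by Lemma \ref{lem:nondeg}. \qed

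\begin{thebibliography}{Mak22}

\bibitem[AR10]{AR} B. Angl\`es and G. Ranieri, \emph{On the linear independence of $p$-adic $L$-functions modulo $p$}, Ann. Inst. Fourier \textbf{60} (2010).

\bibitem[BKS17]{BKS} D. Burns, M. Kurihara and T. Sano, \emph{On Iwasawa theory, zeta elements for $\mathbb{G}_m$, and the equivariant Tamagawa number conjecture}, Algebra Number Theory \textbf{11} (2017).

\bibitem[CM09]{CM} F. Calegari and B. Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu \textbf{8} (2009).

\bibitem[DKV18]{DKV} S. Dasgupta, M. Kakde and K. Ventullo, \emph{On the Gross-Stark conjecture}, Ann. of Math. \textbf{188} (2018).

\bibitem[DM23]{DM} M. Dimitrov and A. Maksoud, \emph{$\mathcal{L}$-invariants of Artin motives}, Ann. Math. Qu\'ebec \textbf{47} (2023).

\bibitem[Fen26]{Feng} P. Feng, \emph{Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.

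\bibitem[GV20]{GV} R. Greenberg and V. Vatsal, \emph{Iwasawa theory for Artin representations I}, Adv. Stud. Pure Math. \textbf{86} (2020).

\bibitem[Kle74]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem[LS09]{LS} S. Lin and B. Sturmfels, \emph{Polynomial relations among principal minors of a $4\times4$-matrix}, J. Algebra \textbf{322} (2009).

\bibitem[Mak21]{Mak} A. Maksoud, \emph{On generalized main conjectures and $p$-adic Stark conjectures for Artin motives}, arXiv preprint, first posted in March 2021.

\bibitem[Mak22]{Mak2} A. Maksoud, \emph{On the rank of Leopoldt's and Gross's regulator maps}, arXiv:2201.08203.

\bibitem[OAI26]{OAI} OpenAI, preprint announcing a proof of the $p$-adic Schanuel conjecture, December 2026; reference [22] of \cite{VPR}.

\bibitem[PR95]{PR} B. Perrin-Riou, \emph{Fonctions $L$ $p$-adiques des repr\'esentations $p$-adiques}, Ast\'erisque \textbf{229} (1995).

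\bibitem[Tat84]{Tate} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progr. Math. \textbf{47}, Birkh\"auser, 1984.

\bibitem[VPR]{VPR} \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem[Was97]{Wa} L. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
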